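\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{qn}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\Hyp}{\mathbf{H}}
\newcommand{\pslz}{\mathrm{PSL}_2(\mathbb{Z})}
\newcommand{\pslr}{\mathrm{PSL}_2(\mathbb{R})}
\newcommand{\pslc}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\slz}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\slr}{\mathrm{SL}_2(\mathbb{R})}
\newcommand{\comm}{\operatorname{Comm}}

\begin{document}

\title[Parabolics, dilations, and commensurators]{Parabolics, dilations, and commensurators in $\mathrm{PSL}_2(\mathbb{R})$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a nontrivial normal subgroup of $\pslz$ with no parabolic elements. We give a short, elementary proof that the commensurator of $K$ in $\pslr$ equals $\pslz$. This contains a theorem of Koberda and Mj on commensurators of terms of the lower central and derived series. The argument rests on the Smith normal form and on conjugating a product of two parabolics by a dilation.
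\end{abstract}

\maketitle

\section{Introduction}

Margulis showed that the commensurator of an irreducible lattice in a semisimple Lie group detects whether the lattice is arithmetic: it is dense in that case, and discrete otherwise \cite{margulis}. Greenberg and Shalom asked whether a dense commensurator also forces finite covolume. Call a subgroup \emph{thin} if it is discrete, Zariski dense, and of infinite covolume.

\begin{qn}[see \cite{greenberg,llr}]\label{qn:main}
Must a thin subgroup of a simple Lie group have discrete commensurator?
\end{qn}

The answer is known to be yes for the following thin groups:
\begin{enumerate}
\item finitely generated subgroups of $\pslr$ and $\pslc$, and groups whose limit set is not the whole Furstenberg boundary \cite{greenberg,llr,mj};
\item proper terms of the lower central and derived series of certain finite index normal subgroups of $\pslz$, by Koberda and Mj \cite{km1};
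\item normal subgroups of rank one arithmetic lattices whose quotient surjects to $\Z$, by the same authors \cite{km2};
\item normal subgroups of arbitrary lattices, by Fisher, Mj and van Limbeek \cite{fmvl}.
\end{enumerate}

The groups in (2) are infinitely generated and have full limit set, so (1) says nothing about them. Each of \cite{km1,km2,fmvl} treats them, using a different body of theory. Our aim is to show that a direct computation with M\"obius transformations is enough.

\subsection{The main result}

Throughout, $\G=\pslz$ acts on the upper half plane $\Hyp^2$ and on its boundary $\R\cup\{\infty\}$. The stabilizer of $\infty$ in $\G$ is generated by
\[u(z)=z+1.\]
For $k\geq 2$, the \emph{principal congruence subgroup} $\G(k)$ is the kernel of reduction modulo $k$. The \emph{commensurator} of a subgroup $K<\pslr$ is the group
\[\comm(K)=\{g\in\pslr \mid K\cap gKg^{-1}\text{ has finite index in $K$ and in $gKg^{-1}$}\}.\]
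It contains the normalizer of $K$. The lower central and derived series of a group $H$ are indexed so that $\gamma_1(H)=D_1(H)=H$ and $\gamma_2(H)=D_2(H)=H'$, the commutator subgroup.

\begin{theorem}\label{thm:main}
Let $H$ be a normal subgroup of finite index in $\pslz$, contained in $\G(k)$ for some $k\geq 2$. Let $\Phi(H)\neq H$ be one of the groups $\gamma_i(H)$ or $D_i(H)$. Then
\[\comm(\Phi(H))=\pslz.\]
\end{theorem}

In particular $\comm(\Phi(H))$ is discrete and the square of each of its elements lies in $\pslz$, which is the main theorem of \cite{km1}. It also follows that the commensurator and the normalizer of $\Phi(H)$ coincide.

The two series play almost no part in the proof. We deduce Theorem~\ref{thm:main} from the following statement.

\begin{theorem}\label{thm:general}
Let $K$ be a nontrivial normal subgroup of $\G$ such that $K\cap\langle u\rangle=\{1\}$. Then $\comm(K)=\G$.
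\end{theorem}

Every parabolic element of $\G$ is conjugate to a power of $u$, so the hypothesis says exactly that $K$ contains no parabolics.

Both statements can be deduced from \cite{fmvl} and the maximality of $\pslz$ among Fuchsian groups, so our contribution is the proof. The argument of \cite{km1} combines Chevalley--Weil theory, an induction along each series, quaternion algebras, and a pseudo-action on homology. That of \cite{km2} uses Hodge theory and invariant discrete patterns. That of \cite{fmvl} uses Schlichting completions of $S$-arithmetic groups and the continuous cohomology of a central extension. We need none of these tools. There are three steps.

\begin{enumerate}
\item In Section~\ref{sec:prelim} we check that $\G(k)'$ contains no nontrivial power of $u$.
\item In Section~\ref{sec:dilations} we show that if $\comm(K)$ is larger than $\G$, then it contains a dilation with integer ratio $m\geq 2$ about any prescribed rational point.
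\item In Section~\ref{sec:parabolics} we center such a dilation $g$ at $w(\infty)$, where $1\neq w\in K$. The parabolics $u$ and $v=wuw^{-1}$ agree modulo $K$, but $g$ stretches the first by $m$ and shrinks the second by $m$. This is incompatible with $g$ commensurating $K$.
\end{enumerate}

Several ingredients come from earlier work. Step (1) is a known fact (see \cite{md}), and the idea of bringing the homology classes of cusps to bear on this problem is from \cite{km1}. Step (2) opens with a linear algebra form of the Skolem--Noether argument that \cite{km1} credits to Reid. It closes by using the periodicity of the powers of an integer modulo a denominator, a device familiar from Serre's work on $\mathrm{SL}_2$ over rings with infinitely many units \cite{serre}. The closest precedent for step (3) is the ``lines with holes'' criterion of \cite[Section 3]{km2}, whose proof also sorts elements of the form $a^rb^{-r}$ into cosets of $K$. What we add is the choice of a dilation whose axis joins two $K$-equivalent cusps. With this choice, the coset count finishes the proof by itself.

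\subsection*{The scope of the method}

The argument needs $u$ to have infinite order modulo $K$. It does not treat normal subgroups that contain parabolics, or normal subgroups of cocompact lattices. For these the reader should consult \cite{fmvl}.

\subsection{Preliminaries on principal congruence subgroups}\label{sec:prelim}

Only one property of $\G(k)$ will be needed.

\begin{lem}\label{lem:cusp}
If $k\geq 2$, then $\G(k)'\cap\langle u\rangle=\{1\}$.
\end{lem}

\begin{proof}
A matrix representing an element of $\G(k)$ is diagonal modulo $k$, so its upper left entry is nonzero. Hence no element of $\G(k)$ sends $\infty$ to $0$. Up to conjugacy and inversion, the elliptic elements of $\G$ are $z\mapsto -1/z$ and $z\mapsto -1/(z+1)$, and both send $\infty$ to $0$. Therefore $\Sigma=\Hyp^2/\G(k)$ is a punctured surface with fundamental group $\G(k)$, on which $0$ and $\infty$ define different cusps.

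The imaginary axis projects to a proper path in $\Sigma$ joining these two cusps. Algebraic intersection with this path is a homomorphism $f\colon\G(k)\to\Z$. A small loop around the cusp $\infty$ represents $u^k$ and crosses the path exactly once, so $f(u^k)=\pm1$. If $u^r\in\G(k)'$, then $0=f(u^{kr})=\pm r$.
\end{proof}

\section{Dilations in the commensurator}\label{sec:dilations}

For $y\in\R$ and $m>0$, let
\[\delta_{y,m}(z)=y+m(z-y)\]
be the dilation with center $y$ and ratio $m$, an element of $\pslr$. This section is devoted to the following lemma.

\begin{lem}\label{lem:dilation}
Let $K$ be a nontrivial normal subgroup of $\G$, and suppose that $\comm(K)\neq\G$. Then for each $y\in\Q$ there is an integer $m\geq 2$ such that $\delta_{y,m}\in\comm(K)$.
\end{lem}

We use the standard fact that such a $K$ is non-elementary. (Otherwise $\G$ would preserve either the unique fixed point of $K$ in $\Hyp^2$ or a limit set of one or two points.) Thus $K$ contains a free group of rank two, and no finite index subgroup of $K$ is abelian.

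\begin{proof}[Proof of Lemma~\ref{lem:dilation}]
Since $K$ is normal in $\G$, we have $\G<\comm(K)$. Take $h\in\comm(K)\setminus\G$, and represent it by $M\in\slr$.

We first rescale $M$ to an integer matrix. The group $K\cap h^{-1}Kh$ has finite index in $K$, so it contains two noncommuting elements. Represent them by $A_1,A_2\in\slz$. The matrices $B_i=MA_iM^{-1}$ represent elements of $K$, so they lie in $\slz$ too. The linear system
\[XA_1=B_1X,\qquad XA_2=B_2X\]
has integer coefficients and the nonzero real solution $M$. Hence it has a solution $X$ whose entries are integers with greatest common divisor $1$. Now $M^{-1}X$ commutes with both $A_1$ and $A_2$. The centralizer of a nonscalar $2\times2$ matrix is commutative, so $M^{-1}X$ is a nonzero scalar. Thus $X$ induces the M\"obius transformation $h$, and $n=\det X$ is a positive integer.

By the Smith normal form,
\[X\in\slz\begin{pmatrix}n&0\\0&1\end{pmatrix}\slz.\]
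So $h\in\G d\,\G$, where $d(z)=nz$. It follows that $d\in\comm(K)$, and that $n\geq 2$ because $h\notin\G$.

Finally, as $y$ is rational, the numbers $y,ny,n^2y,\ldots$ take finitely many values modulo $\Z$. Choose $0\leq i<j$ such that $t=n^jy-n^iy$ is an integer. The element $d^{-i}u^{-t}d^{j}$ of $\comm(K)$ is the map
\[z\mapsto\frac{n^jz-t}{n^i}=y+n^{j-i}(z-y),\]
so we may take $m=n^{j-i}$.
\end{proof}

\section{Pairs of parabolics and completing the proof}\label{sec:parabolics}

The last ingredient is a family of dilations that cannot commensurate $K$.

\begin{lem}\label{lem:key}
Let $K$ be a normal subgroup of $\G$ with $K\cap\langle u\rangle=\{1\}$. Suppose that $w\in K$ and that $y=w(\infty)$ is different from $\infty$. Then $\delta_{y,m}\notin\comm(K)$ for every integer $m\geq 2$.
\end{lem}

Before proving it, we deduce the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:general}, assuming Lemma~\ref{lem:key}]
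Choose $1\neq w\in K$. Since $w\notin\langle u\rangle$, it moves $\infty$, so $y=w(\infty)$ is a rational number. If $\comm(K)\neq\G$, then Lemma~\ref{lem:dilation} puts some $\delta_{y,m}$ with $m\geq 2$ an integer in $\comm(K)$. Lemma~\ref{lem:key} forbids this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $\Phi(H)$ is characteristic in $H$, hence normal in $\G$. It is nontrivial because $H$ is not solvable. Since $\Phi(H)\neq H$, we have
\[\Phi(H)<H'<\G(k)',\]
so $\Phi(H)\cap\langle u\rangle=\{1\}$ by Lemma~\ref{lem:cusp}. Now apply Theorem~\ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $g=\delta_{y,m}$ and $v=wuw^{-1}\in\G$, so that $v$ is parabolic and fixes $y$. In the coordinate $z$, the map $u$ is a translation and $g$ is affine with slope $m$. In the coordinate $\zeta=-1/(z-y)$, the map $v$ is a translation and $g$ is $\zeta\mapsto\zeta/m$. Therefore
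\begin{equation}\label{eq:scale}
gug^{-1}=u^m\qquad\text{and}\qquad gv^mg^{-1}=v.
\end{equation}

Because $w\in K$, the elements $u$ and $v$ have the same image in $\G/K$. Hence $u^{mr}v^{-mr}\in K$ for every $r\in\Z$. By \eqref{eq:scale}, the element
\[x_r=g\,(u^{mr}v^{-mr})\,g^{-1}=u^{m^2r}v^{-r}\]
of $gKg^{-1}$ lies in $\G$, and
\[x_r\equiv u^{(m^2-1)r}\pmod K.\]
Since $u$ has infinite order modulo $K$ and $m^2-1\neq0$, the elements $x_r$ lie in pairwise distinct cosets of $K$. Thus $K\cap gKg^{-1}$ has infinite index in $gKg^{-1}$, and $g\notin\comm(K)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{fmvl}
D.~Fisher, M.~Mj, and W.~van Limbeek,
\newblock Commensurators of normal subgroups of lattices.
\newblock {\em J. \'Ec. polytech. Math.} 11 (2024), 1099--1122.

\bibitem{greenberg}
L.~Greenberg,
\newblock Commensurable groups of Moebius transformations.
\newblock In {\em Discontinuous groups and Riemann surfaces}, Ann. of Math. Studies 79 (1974), 227--237.

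\bibitem{km1}
T.~Koberda and M.~Mj,
\newblock Commutators, commensurators, and $\mathrm{PSL}_2(\mathbb{Z})$.
\newblock arXiv:1810.11429.

\bibitem{km2}
T.~Koberda and M.~Mj,
\newblock Commensurators of thin normal subgroups and abelian quotients.
\newblock arXiv:1907.04129.

\bibitem{llr}
C.~J. Leininger, D.~D. Long, and A.~W. Reid,
\newblock Commensurators of finitely generated nonfree Kleinian groups.
\newblock {\em Algebr. Geom. Topol.} 11 (2011), 605--624.

\bibitem{margulis}
G.~A. Margulis,
\newblock {\em Discrete subgroups of semisimple Lie groups}.
\newblock Springer, 1991.

\bibitem{md}
A.~W. Mason and N.~K. Dickson,
\newblock On maximal nonparabolic normal subgroups of the modular group.
\newblock {\em Proc. Amer. Math. Soc.} 77 (1979), 167--173.

\bibitem{mj}
M.~Mj,
\newblock On discreteness of commensurators.
\newblock {\em Geom. Topol.} 15 (2011), 331--350.

\bibitem{serre}
J.-P. Serre,
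\newblock Le probl\`eme des groupes de congruence pour $\mathrm{SL}_2$.
\newblock {\em Ann. of Math. (2)} 92 (1970), 489--527.

\end{thebibliography}

\end{document}
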